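\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,amsthm,bm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A Short Proof of Observability on Tori]{A Short Proof of Observability for \\ Rough Schrödinger Propagators on Tori}
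\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and Zhu established a criterion for the observability of Schrödinger propagators on tori with rough potentials and rough space-time weights.
We give a short proof of this criterion, in every dimension and under slightly weaker hypotheses.
The proof takes Galilean limits of the observability Gramian.
It needs neither the cluster structure of lattice points nor microlocal analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d = \R^d/(2\pi\Z)^d$ and let $V \in L^q(\T^d)$ be a real potential, with $q$ in the interval
\begin{equation*}
    I_1 = [1,\infty], \qquad I_2 = (1,\infty], \qquad I_d = [d/2,\infty] \quad (d \ge 3).
\end{equation*}
Write $V$ as the sum of a bounded function and a function with small $L^q$ norm. Sobolev embedding then gives
\begin{equation}
\label{eq:form-bound}
    \int_{\T^d} |V| |f|^2 \diff x \le \tfrac12 \|\nabla f\|_{L^2}^2 + C_V \|f\|_{L^2}^2, \qquad f \in H^1(\T^d).
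\end{equation}
Hence $\cH_V = -\Delta + V$, with domain $\{f \in H^1 : -\Delta f + Vf \in L^2\}$, is self-adjoint, bounded from below, and has compact resolvent.
If $-\Delta+V$ is essentially self-adjoint on $C^\infty(\T^d)$, then $\cH_V$ is its closure.
This paper concerns the propagator $\cU_V(t) = e^{-it\cH_V}$.

\subsection{Criterion for Observability}

Let $\chi \in L^2((-\pi,\pi) \times \T^d)$.
We identify functions on $(-\pi,\pi) \times \T^d$ with functions on the space-time torus $\T_t \times \T^d_x$.
The propagator $\cU_V$ is \emph{$\chi$-observable} if there is a constant $C$ such that
\begin{equation*}
    \|f\|_{L^2(\T^d)} \le C \|\chi\, \cU_V f\|_{L^2((-\pi,\pi) \times \T^d)}, \qquad f \in L^2(\T^d).
\end{equation*}

Burq and Zhu \cite{BZ} conjectured this estimate for every bounded $V$ and every indicator function $\chi$ of a set of positive measure.
Their main theorem proves it when $V$ and $\chi$ are limits of continuous functions in certain multiplier norms.
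Our purpose is to give a simpler proof of that theorem.
Its general form involves Bourgain spaces and is stated in \S\ref{sec:main}.
The following special case, which is \cite[Thm.~1.8]{BZ}, is quicker to state.
Let $Y_0$ be the space of functions on $\T_t \times \T^d_x$ that are limits of continuous functions in the norm
\begin{equation*}
    \|\phi\|_Y = \sup \bigl\{ \|\phi\, \cU_0 f\|_{L^2(\T_t \times \T^d_x)} : \|f\|_{L^2(\T^d)} = 1 \bigr\}.
\end{equation*}

\begin{theorem}
\label{thm:intro}
    Let $q \in I_d$. If $V \in L^q(\T^d) \cap Y_0$ is real and $\chi \in Y_0 \setminus \{0\}$, then $\cU_V$ is $\chi$-observable.
\end{theorem}

Applications to control, quantum limits and Cantor--Lebesgue theorems are given in \cite[\S1.1]{BZ}.

\subsection{Strategy of Proof}

We work with the \emph{Gramian}, the bounded operator $G$ on $L^2(\T^d)$ whose quadratic form is $\|\eta \chi\, \cU_V f\|_{L^2}^2$, where $\eta$ is a cutoff in time.
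The goal is a positive lower bound for $G$.
For a subgroup $\Lambda \subset \Z^d$, let $G_\Lambda$ be the Gramian obtained by deleting from $V$ and $|\chi|^2$ all spatial frequencies outside $\Lambda$.
We bound every $G_\Lambda$ from below by induction on the rank of $\Lambda$.

\subsubsection{Continuity of the Gramian}

A resolvent identity shows that $G$ depends continuously, in operator norm, on $V$ and $|\chi|^2$.
This is the only estimate in Bourgain spaces that we need.
It makes the family $\{G_\Lambda\}$ compact, so the induction hypothesis is automatically uniform.
It also shows that $G$ varies continuously under translations in $x$.
By Fejér's theorem, it is then enough to test $G_\Lambda$ on data with frequencies in a cube of fixed size.

\subsubsection{Galilean Limits}

Move such a cube to infinity along a coset of $\Lambda$.
A Galilean transformation brings it back and makes the coefficients oscillate rapidly in time.
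In the limit, $G_\Lambda$ is replaced by $G_\Gamma$ for a subgroup $\Gamma$ of smaller rank.
The induction hypothesis therefore covers all but finitely many cubes.
The remaining ones contribute a compact error, which unique continuation removes.

\subsection{Historical Review and Comparison}

\subsubsection{Toral Schrödinger Waves}

Observability of free waves from open sets goes back to Haraux \cite{Haraux}, Jaffard \cite{Jaffard} and Komornik \cite{Komornik}.
Anantharaman and Macià \cite{AM} treated Riemann integrable potentials in all dimensions by means of two-microlocal measures.
For $d \le 2$, potentials and rough observation sets were studied in \cite{BZw12,BBZ,BZw19}.
Bourgain \cite{Bourgain} used clusters of lattice points to treat bounded potentials for $d=3$.

The proof in \cite{BZ}, which is the only earlier proof of the criterion known to us, also rests on clusters.
Le Balc'h and Yu \cite{LY} have since made that method quantitative for $V=0$ and rectangular observation sets.
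Our proof, like the one in \cite{BZ}, gives no explicit constant.
Table~\ref{table:comparison} compares the two.

\begin{table}[htb]\small
    \begin{tabular}{l|l|l}
        Step & Burq--Zhu \cite{BZ} & This paper \\
        \hline
        Rough potential & periodized and approximate equations & resolvent identity \\
        Localization & cluster lemma and commutator estimates & Fejér means \\
        Drop in rank & geometry of distant clusters & Riemann--Lebesgue lemma \\
        Uniformity & counting of sublattices and orbits & compactness \\
        \hline
    \end{tabular}
    \medskip
    \caption{Ingredients of the two proofs.}
    \label{table:comparison}
\end{table}

\subsubsection{Sources of the Method}

The induction over sublattices with averaged potentials appears in \cite{AM,BZ}.
From \cite{BZ} we also take the Galilean reduction to finitely many cosets and the use of analyticity in time for uniqueness (see also \cite{BZ2}).
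The uniqueness-compactness argument is due to Bardos, Lebeau and Rauch \cite{BLR}.

Studying an operator on $\ell^2(\Z^d)$ through the limits of its shifts is the method of \emph{limit operators}; see \cite{RRS,LastSimon,LindnerSeidel}.
Our contribution is to apply this idea to the Gramian, and we use no theorem from that theory.
Lemma~\ref{lem:localization} is a version of the IMS localization formula \cite{CFKS}, written with Fejér means of operators as in \cite{deLeeuw}.
Passing from resolvents to propagators by Plancherel's theorem is Kato's device \cite{Kato}.

Apart from textbook analysis, we quote only the strong unique continuation theorem of Jerison and Kenig (Theorem~\ref{thm:JK}), which \cite{BZ} quotes as well.
No result of \cite{BZ} is used in the proofs.

\subsection{Paper Organization and Notations}

The general criterion is stated in \S\ref{sec:main}.
The Gramian is studied in \S\ref{sec:gramian}, and the induction is carried out in \S\ref{sec:proof}.
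Appendix~\ref{sec:UC} recalls why eigenfunctions cannot vanish on sets of positive measure.

We write $L^p_x = L^p(\T^d_x)$ and $L^p_{t,x} = L^p(\T_t \times \T^d_x)$.
A norm without subscript is the norm of $L^2_x$ or the operator norm on $L^2_x$.
Double integrals are taken over $(-\pi,\pi) \times \T^d$.
We set $\langle s \rangle = (1+s^2)^{1/2}$, $e_k(x) = e^{ik\cdot x}$, and $G[f] = \langle Gf,f\rangle$ for an operator $G$.
The translation $x \mapsto x+y$ acts on functions by $\tau_y$.
For $S \subset \Z^d$, let $L^2_S$ be the closed span of $\{e_k : k \in S\}$ in $L^2_x$ and let $\Pi_S$ be the orthogonal projection onto it.
Finally, $\Lambda^\perp = \{p \in \Z^d : p \cdot m = 0 \text{ for all } m \in \Lambda\}$.

\section{Main Results and Examples}
\label{sec:main}

The Bourgain space $X^b$ is the space of distributions on $\T_t \times \T^d_x$ with finite norm
\begin{equation*}
    \|u\|_{X^b} = \|e^{-it\Delta} u(t)\|_{H^b(\T_t; L^2_x)}.
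\end{equation*}
Its dual is $X^{-b}$.
For $b \ge 0 \ge b'$, the norm of $\phi \in L^1_{t,x}$ as a multiplier from $X^b$ to $X^{b'}$ is
\begin{equation}
\label{eq:Y-norm}
    \|\phi\|_{Y^{b,b'}} = \sup \Bigl\{ \Bigl| \iint \phi\, u \bar{v} \Bigr| : \|u\|_{X^b} = \|v\|_{X^{-b'}} = 1 \Bigr\},
\end{equation}
where $u$ and $v$ are trigonometric polynomials.
The norm $\|\phi\|_{Y^{\infty,-\infty}}$ is the same supremum taken over $u = \cU_0 f$ and $v = \cU_0 g$, where $f,g$ are trigonometric polynomials with $\|f\| = \|g\| = 1$.
All these norms are at most a constant times the $L^\infty$ norm.
In each case, $Y^{b,b'}_0$ denotes the space of those $\phi \in L^1_{t,x}$ that are limits of continuous functions in the norm of $Y^{b,b'}$.

\subsection{Main Criterion}

\begin{theorem}
\label{thm:main}
    Let $d \ge 1$, $q \in I_d$ and $b \in (1/2,1)$. If $V$ is real and
    \begin{equation*}
        V \in L^q_x \cap Y^{b,b-1}_0, \qquad |\chi|^2 \in Y^{b,-b}_0 \setminus \{0\},
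    \end{equation*}
    then $\cU_V$ is $\chi$-observable.
\end{theorem}

This contains the main theorem of Burq and Zhu \cite[Thm.~2.1]{BZ}.
There, $V$ is approximated as a multiplier from $X^b$ to the smaller space $X^{b-1+\epsilon}$, for some $\epsilon > 0$, and $|\chi|^2$ is approximated by nonnegative functions.
The same proof gives their refinement for $V=0$ \cite[Thm.~2.2]{BZ}.

\begin{theorem}
\label{thm:free}
    If $|\chi|^2 \in Y^{\infty,-\infty}_0 \setminus \{0\}$, then $\cU_0$ is $\chi$-observable.
\end{theorem}

\subsection{Examples}

As in \cite{BZ}, the usual transfer principle \cite{Ginibre} reduces Theorem~\ref{thm:intro} to Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
    Fix $b \in (1/2,1)$.
    A trigonometric polynomial can be written as $u = \sum_n e^{int} \cU_0 f_n$, and $\sum_n \|f_n\| \le C \|u\|_{X^b}$ by the Cauchy--Schwarz inequality.
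    Thus $\|\phi u\|_{L^2_{t,x}} \le C \|\phi\|_Y \|u\|_{X^b}$, and so
    \begin{equation*}
        \|\phi\|_{Y^{b,b-1}} \le C \|\phi\|_Y,
        \qquad
        \|\phi \bar\psi\|_{Y^{b,-b}} \le C^2 \|\phi\|_Y \|\psi\|_Y.
    \end{equation*}
    It follows that $V \in Y_0^{b,b-1}$ and $|\chi|^2 \in Y_0^{b,-b}$.
\end{proof}

For $d=1$, Zygmund's inequality $\|\cU_0 f\|_{L^4_{t,x}} \le C\|f\|$ \cite{Zygmund} gives $L^4_{t,x} \subset Y_0$, so the conjecture holds on the circle.
In any dimension, $Y_0$ contains the Riemann integrable functions and the bounded functions of at most two space-time variables \cite[Thm.~1.10]{BZ}.
The verification of these examples is independent of the proof of the criterion, and we do not repeat it.

\section{The Observability Gramian}
\label{sec:gramian}

Fix $q \in I_d$ and $b \in (1/2,1)$, and introduce the real normed spaces
\begin{align*}
    \sV &= \{ V \in L^q_x \cap Y_0^{b,b-1} : V \text{ is real} \}, & \|V\|_{\sV} &= \|V\|_{Y^{b,b-1}}, \\
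    \sA &= \{ a \in Y_0^{b,-b} : a \text{ is real} \}, & \|a\|_{\sA} &= \|a\|_{Y^{b,-b}}.
\end{align*}
Fix also a time cutoff $\eta \in C_c^\infty((-\pi,\pi) \setminus \{0\})$ with $0 \le \eta \le 1$.

\subsection{Averaged Coefficients}

For a subgroup $\Lambda \subset \Z^d$, let $\Lambda^\circ$ be the compact group of all $y \in \T^d$ such that $e_m(y) = 1$ for every $m \in \Lambda$.
Using its Haar probability measure, set
\begin{equation*}
    \phi_\Lambda = \int_{\Lambda^\circ} \tau_y \phi \diff y.
\end{equation*}
This operation keeps the spatial frequencies of $\phi$ that lie in $\Lambda$ and deletes the others.

\begin{lemma}
\label{lem:coefficients}
    Let $E = \sV$ or $E = \sA$.
    \begin{enumerate}[label=(\roman*)]
        \item For $\phi \in E$, the map $y \mapsto \tau_y \phi \in E$ is continuous.
        \item The trigonometric polynomials that belong to $E$ are dense in $E$.
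        \item The map $\phi \mapsto \phi_\Lambda$ sends $E$ to $E$ with norm at most $1$.
        \item If subgroups $\Lambda_j, \Lambda$ satisfy $\bm{1}_{\Lambda_j} \to \bm{1}_\Lambda$ pointwise, then $\phi_{\Lambda_j} \to \phi_\Lambda$ in $E$ for all $\phi \in E$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Space-time translations preserve the norm \eqref{eq:Y-norm}.
    They act continuously on continuous functions, hence on $E$. This gives (i).
    By Fubini's theorem, the norm \eqref{eq:Y-norm} satisfies Minkowski's integral inequality.
    So the space-time Fejér means of $\phi \in E$ converge to $\phi$, which gives (ii).
    Averaging over $\Lambda^\circ$ preserves continuity and membership in $L^q$, so Minkowski's inequality also gives (iii).
    Statement (iv) is clear for trigonometric polynomials, and follows in general from (ii) and (iii).
\end{proof}

\subsection{Continuity of the Gramian}

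\begin{proposition}
\label{prop:continuity}
    For $V \in \sV$, the operator $\eta\, \cU_V : L^2_x \to X^b$ is bounded, and it depends continuously on $V$ in operator norm.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:coefficients}(ii), it suffices to consider $V$ in a ball $\|V-W\|_{\sV} < 1/8$ whose center $W$ is a trigonometric polynomial.
    Let $\mu = 1 + 4\|W\|_{L^\infty}$. For $\sigma \in \R$, put
    \begin{equation*}
        z = \sigma + i\mu, \qquad A = |\cH_0 - z|, \qquad J = (\cH_0 - z) A^{-1}, \qquad K_V = A^{b-1} V A^{-b}.
    \end{equation*}
    Then $A \ge \mu \ge 1$ and $J$ is unitary.
    Choose $n \in \Z$ with $|n - \sigma| \le 1$, so that $\langle \cH_0 - n \rangle \le 2A$.
    For $g = g(x)$ we have $\|e^{-int} g\|_{X^s} = \sqrt{2\pi}\, \|\langle \cH_0 - n\rangle^s g\|$.
    Testing \eqref{eq:Y-norm} on such functions gives
    \begin{equation*}
        \|K_\phi\| \le 2 \bigl\| \langle \cH_0 - n\rangle^{b-1} \phi\, \langle \cH_0 - n\rangle^{-b} \bigr\| \le 2 \|\phi\|_{\sV}, \qquad \phi \in \sV.
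    \end{equation*}
    Hence $\|K_V\| \le 2\|V-W\|_{\sV} + \mu^{-1} \|W\|_{L^\infty} \le 1/2$.
    Thus $T_V = (J + K_V)^{-1}$ exists, and for all $\sigma$ and all $V,V'$ in the ball,
    \begin{equation}
    \label{eq:T}
        \|T_V\| \le 2, \qquad \|T_V - T_{V'}\| \le 8 \|V - V'\|_{\sV}.
    \end{equation}
    As maps from $H^{2b} \subset H^1$ to $H^{-1}$, we have $-\Delta + V - z = A^{1-b} (J + K_V) A^b$.
    By the description of the domain of $\cH_V$, it follows that
    \begin{equation*}
        R_V \coloneqq (\cH_V - z)^{-1} = A^{-b} T_V A^{b-1}.
    \end{equation*}

    Let $f \in L^2_x$ and $v_V(t) = e^{-\mu|t|} \cU_V(t) f$.
    By the spectral theorem,
    \begin{equation*}
        \tilde v_V(\sigma) \coloneqq \int_\R e^{it\sigma} v_V(t) \diff t
        = 2\mu \bigl( (\cH_V - \sigma)^2 + \mu^2 \bigr)^{-1} f
        = 2\mu R_V R_V^* f.
    \end{equation*}
    Therefore
    \begin{equation}
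    \label{eq:key}
        A^b \tilde v_V(\sigma) = 2\mu\, T_V A^{2b-2} T_V^* A^{-b} f.
    \end{equation}
    Since $1/2 < b < 1$, we have $\|A^{2b-2}\| \le 1$ and
    \begin{equation*}
        \int_\R \|A^{-b} f\|^2 \diff \sigma = \|f\|^2 \int_\R \frac{\diff s}{(s^2+\mu^2)^b} \le C \|f\|^2.
    \end{equation*}
    Plancherel's theorem, the inequality $\langle \cH_0 - \sigma \rangle \le A$, \eqref{eq:T} and \eqref{eq:key} now yield
    \begin{equation*}
        \|e^{-it\Delta} v_V\|_{H^b(\R;L^2_x)} \le C\mu \|f\|,
        \quad
        \|e^{-it\Delta} (v_V - v_{V'})\|_{H^b(\R;L^2_x)} \le C\mu \|V-V'\|_{\sV} \|f\|.
    \end{equation*}
    To conclude, multiply by $\eta(t) e^{\mu|t|}$.
    This function belongs to $C_c^\infty((-\pi,\pi))$, so it maps $H^b(\R;L^2_x)$ boundedly to $H^b(\T_t;L^2_x)$.
\end{proof}

For $(V,a) \in \sV \times \sA$, regard $a$ as an operator from $X^b$ to $X^{-b}$ and define the Gramian
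\begin{equation*}
    G(V,a) = (\eta\, \cU_V)^*\, a\, (\eta\, \cU_V).
\end{equation*}
It is a bounded self-adjoint operator on $L^2_x$ with the following properties.
\begin{enumerate}[label=(G\arabic*)]
    \item\label{G1} The map $(V,a) \mapsto G(V,a)$ is continuous in operator norm.
    \item\label{G2} For $y \in \T^d$, we have $\tau_y G(V,a) \tau_{-y} = G(\tau_y V, \tau_y a)$.
    \item\label{G3} If $a$ is bounded or nonnegative, then $G(V,a)[f] = \iint \eta^2 a\, |\cU_V f|^2$.
\end{enumerate}
Property \ref{G1} follows from Proposition~\ref{prop:continuity}, while \ref{G2} and the bounded case of \ref{G3} are immediate.
If $a \ge 0$, then $u \mapsto \sqrt{a}\, u$ is bounded from $X^b$ to $L^2_{t,x}$ on trigonometric polynomials.
Passing to almost everywhere convergent subsequences shows that its extension to $X^b$ is still multiplication by $\sqrt a$. This proves \ref{G3}.

Bourgain spaces play no further role.
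For a given pair $(V,a)$, we write
\begin{equation*}
    G_\Lambda = G(V_\Lambda, a_\Lambda).
\end{equation*}

\subsection{Localization to Cubes}

Let $\sQ_N$ be the family of all cubes $k + \{1,\dots,N\}^d$ with $k \in \Z^d$.
Each lattice point lies in exactly $N^d$ of them.

\begin{lemma}
\label{lem:localization}
    Let $G = G(V,a)$ with $(V,a) \in \sV \times \sA$, and let $\delta > 0$.
    If $N$ is large enough, then
    \begin{equation*}
        \Bigl| G[f] - N^{-d} \sum_{Q \in \sQ_N} G[\Pi_Q f] \Bigr| \le \delta \|f\|^2, \qquad f \in L^2_x.
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $F_N$ be the Fejér kernel on $\T^d$, normalized to have integral $1$. Then
    \begin{equation*}
        N^{-d} \sum_{Q \in \sQ_N} \Pi_Q G \Pi_Q = \int_{\T^d} F_N(y)\, \tau_y G \tau_{-y} \diff y,
    \end{equation*}
    where the sum converges weakly.
    Indeed, both sides are obtained from $G$ by multiplying the matrix entry $\langle G e_k, e_\ell \rangle$ by $\prod_{i=1}^d (1 - |k_i - \ell_i|/N)_+$.
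    By \ref{G1}, \ref{G2} and Lemma~\ref{lem:coefficients}(i), the map $y \mapsto \tau_y G \tau_{-y}$ is norm continuous.
    Hence the right side converges to $G$ in norm.
\end{proof}

\subsection{Galilean Limits}

\begin{lemma}
\label{lem:galilean}
    Let $(V,a) \in \sV \times \sA$ and let $\Gamma \subset \Lambda$ be subgroups of $\Z^d$.
    Suppose that $p_j \in \Gamma^\perp$ and that $|p_j \cdot m| \to \infty$ for each $m \in \Lambda \setminus \Gamma$.
    Then
    \begin{equation*}
        \lim_{j \to \infty} G_\Lambda[e_{p_j} f] = G_\Gamma[f], \qquad f \in L^2_x.
    \end{equation*}
\end{lemma}

\begin{proof}
    By \ref{G1} and Lemma~\ref{lem:coefficients}(iii), the quantities $G_\Lambda[e_{p_j} f]$ and $G_\Gamma[f]$ are continuous in $(V,a,f)$, uniformly in $j$.
    We may therefore assume that $V$, $a$ and $f$ are trigonometric polynomials.
    Put
    \begin{gather*}
        V_j(t,x) = V_\Lambda(x + 2tp_j), \qquad a_j(t,x) = a_\Lambda(t, x + 2tp_j), \\
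        u_j(t,x) = e^{-i(p_j \cdot x + |p_j|^2 t)} \bigl( \cU_{V_\Lambda} (e_{p_j} f) \bigr)(t, x + 2tp_j).
    \end{gather*}
    These functions are smooth, and a change of variables gives
    \begin{equation}
    \label{eq:boost}
        i\partial_t u_j = -\Delta u_j + V_j u_j, \qquad u_j(0) = f, \qquad G_\Lambda[e_{p_j} f] = \iint \eta^2 a_j |u_j|^2.
    \end{equation}
    In $V_j$ and $a_j$, the spatial frequency $m \in \Lambda$ carries the factor $e^{2it p_j \cdot m}$, which equals $1$ if $m \in \Gamma$.
    By the Riemann--Lebesgue lemma, $V_j \to V_\Gamma$ and $a_j \to a_\Gamma$ weakly-$*$ in $L^\infty_{t,x}$.

    The $L^2$ energy estimates for $u_j$ and $\nabla u_j$ give, for $|t| \le \pi$,
    \begin{equation*}
        \|u_j(t)\| = \|f\|, \qquad \|\nabla u_j(t)\| \le \|\nabla f\| + \pi \|\nabla V_\Lambda\|_{L^\infty} \|f\|.
    \end{equation*}
    By the equation, $\partial_t u_j(t)$ is then uniformly bounded in $H^{-1}$.
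    Interpolation and the Arzelà--Ascoli theorem show that $(u_j)$ is relatively compact in $C([-\pi,\pi];L^2_x)$.
    If $u$ is the limit of a subsequence, then $V_j u_j \rightharpoonup V_\Gamma u$ along it.
    So $u$ solves $i\partial_t u = -\Delta u + V_\Gamma u$ with $u(0) = f$.
    Consequently the whole sequence converges to $u = \cU_{V_\Gamma} f$, and $|u_j|^2 \to |u|^2$ in $L^1_{t,x}$.
    The integral in \eqref{eq:boost} thus tends to $\iint \eta^2 a_\Gamma |u|^2 = G_\Gamma[f]$.
\end{proof}

\section{Observability for General Propagators}
\label{sec:proof}

Let $V$ and $\chi$ be as in Theorem~\ref{thm:main}.
Take $a = |\chi|^2$, and choose the cutoff $\eta$ of \S\ref{sec:gramian} so that $\eta\chi \ne 0$.
For every subgroup $\Lambda \subset \Z^d$, we have
\begin{equation}
\label{eq:positive}
    a_\Lambda \ge 0, \qquad \iint \eta^2 a_\Lambda = \iint \eta^2 a > 0.
\end{equation}
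By \ref{G3}, the number
\begin{equation*}
    c(\Lambda) = \inf \{ G_\Lambda[f] : f \in L^2_x,\ \|f\| = 1 \}
\end{equation*}
is nonnegative, and $c(\Z^d) \|f\|^2 \le \iint |\chi\, \cU_V f|^2$.
So Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}
\label{thm:subgroups}
    For every subgroup $\Lambda \subset \Z^d$, we have $c(\Lambda) > 0$.
\end{theorem}

\subsection{Mathematical Induction}

If $\Lambda = \{0\}$, then $a_\Lambda$ depends only on $t$.
By \eqref{eq:positive} and conservation of the $L^2$ norm, $G_\Lambda$ is a positive multiple of the identity.
From now on, let $\Lambda$ have rank $r \ge 1$, and assume that $c(\Gamma) > 0$ whenever $\rank \Gamma < r$.

\begin{lemma}
\label{lem:uniform}
    The number $\kappa = \inf \{ c(\Gamma) : \rank \Gamma < r \}$ is positive.
\end{lemma}

\begin{proof}
    Let $(\Gamma_j)$ be a minimizing sequence.
    After a diagonal extraction, $\bm{1}_{\Gamma_j}$ converges pointwise, and the limit is the indicator function of a subgroup $\Gamma$.
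    Since $\Gamma$ is finitely generated, it is contained in $\Gamma_j$ for large $j$. Thus $\rank \Gamma < r$.
    By Lemma~\ref{lem:coefficients}(iv) and \ref{G1}, $G_{\Gamma_j} \to G_\Gamma$ in norm.
    Hence $\kappa = c(\Gamma) > 0$.
\end{proof}

\begin{proposition}
\label{prop:weak}
    For each coset $S$ of $\Lambda$, there is a finite set $B \subset \Z^d$ such that
    \begin{equation}
    \label{eq:weak}
        \|f\|^2 \le \frac{4}{\kappa}\, G_\Lambda[f] + 2 \|\Pi_B f\|^2, \qquad f \in L^2_S.
    \end{equation}
\end{proposition}

\begin{proof}
    Fix $N$ as in Lemma~\ref{lem:localization}, with $G = G_\Lambda$ and $\delta = \kappa/4$.
    Call a cube $Q \in \sQ_N$ \emph{bad} if $G_\Lambda[g] < \kappa/2$ for some unit vector $g \in L^2_{Q \cap S}$.
    We claim that only finitely many cubes are bad.

    Suppose instead that $Q_1, Q_2, \dots$ are distinct bad cubes, with corresponding unit vectors $g_j$.
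    Pick $k_j \in Q_j \cap S$. Then $|k_j| \to \infty$.
    After a diagonal extraction, for each $m \in \Lambda$ the integer sequence $k_j \cdot m$ either is eventually constant or tends to infinity in absolute value.
    The elements $m$ of the first kind form a subgroup $\Gamma \subset \Lambda$.
    It is finitely generated, so after discarding finitely many terms and renumbering we have
    \begin{equation*}
        p_j \coloneqq k_j - k_1 \in \Lambda \cap \Gamma^\perp,
        \qquad
        |p_j \cdot m| \to \infty \quad \text{for } m \in \Lambda \setminus \Gamma.
    \end{equation*}
    For large $j$, the vector $p_j \in \Lambda$ is nonzero and orthogonal to $\Gamma$. Hence $\rank \Gamma < r$.
    The unit vectors $e_{-p_j} g_j$ have their frequencies in the fixed bounded set $k_1 + [-N,N]^d$, so a subsequence converges to a unit vector $g$.
    Along this subsequence, Lemma~\ref{lem:galilean} gives
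    \begin{equation*}
        \kappa/2 \ge \lim_{j \to \infty} G_\Lambda[g_j] = \lim_{j \to \infty} G_\Lambda[e_{p_j} g] = G_\Gamma[g] \ge \kappa.
    \end{equation*}
    This contradicts Lemma~\ref{lem:uniform} and proves the claim.

    Let $B$ be the union of the bad cubes.
    A lattice point outside $B$ lies in $N^d$ cubes, none of which is bad.
    Since $G_\Lambda \ge 0$, we obtain for $f \in L^2_S$ that
    \begin{equation*}
        G_\Lambda[f] + \frac{\kappa}{4} \|f\|^2
        \ge N^{-d} \sum_{Q \text{ not bad}} G_\Lambda[\Pi_Q f]
        \ge \frac{\kappa}{2} \bigl( \|f\|^2 - \|\Pi_B f\|^2 \bigr).
        \qedhere
    \end{equation*}
\end{proof}

\subsection{Uniqueness-Compactness Argument}

We use the classical boundary uniqueness theorem for the Hardy space $H^2$ of a half-plane (see \cite[Ch.~II]{Garnett}), in the following form.
If $h \in L^2(\R)$ has Fourier transform supported in a half-line and vanishes on a set of positive measure, then $h = 0$.

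\begin{lemma}
\label{lem:uniqueness}
    Let $W \in L^q_x$ be real and let $f \in L^2_x$.
    If $u = \cU_W f$ vanishes on a subset of $\R \times \T^d$ of positive measure, then $f = 0$.
\end{lemma}

\begin{proof}
    The function $w = \frac{\sin t}{t}\, u$ belongs to $L^2(\R \times \T^d)$.
    By the spectral theorem, its Fourier transform in time is $\tilde w(\sigma) = \pi \bm{1}_{(\sigma-1,\sigma+1)}(\cH_W) f$.
    This is supported in a half-line because $\cH_W$ is bounded from below.
    By Fubini's theorem, there is a set $\omega \subset \T^d$ of positive measure such that the uniqueness theorem applies to $w(\cdot,x)$ for all $x \in \omega$.
    Hence $u = 0$ almost everywhere on $\R \times \omega$.

    The projection of $f$ onto the eigenspace of $\cH_W$ with eigenvalue $\lambda$ is the $L^2_x$ limit
    \begin{equation*}
        f_\lambda = \lim_{T \to \infty} \frac1T \int_0^T e^{it\lambda} u(t) \diff t,
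    \end{equation*}
    so it vanishes on $\omega$.
    Theorem~\ref{thm:UC}, applied to $W - \lambda$, shows that $f_\lambda = 0$.
    As the eigenspaces span $L^2_x$, we get $f = 0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:subgroups}]
    For a coset $S$ of $\Lambda$, let $c_S$ be the infimum of $G_\Lambda[f]$ over the unit vectors of $L^2_S$.
    Suppose that $c_S = 0$.
    Take unit vectors $f_j \in L^2_S$ with $G_\Lambda[f_j] \to 0$ and $f_j \rightharpoonup f$.
    Since $\Pi_B$ has finite rank, \eqref{eq:weak} gives $2\|\Pi_B f\|^2 \ge 1$, so $f \ne 0$.
    A bounded nonnegative quadratic form is weakly lower semicontinuous, so $G_\Lambda[f] = 0$.
    By \ref{G3} and \eqref{eq:positive}, $\cU_{V_\Lambda} f$ vanishes on a set of positive measure.
    This contradicts Lemma~\ref{lem:uniqueness}. Hence $c_S > 0$ for every $S$.

    Let $p \in \Lambda^\perp$.
    Lemma~\ref{lem:galilean}, with $\Gamma = \Lambda$ and $p_j = p$, gives $G_\Lambda[e_p f] = G_\Lambda[f]$ for all $f$. Thus $c_{S+p} = c_S$.
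    The subgroup $\Lambda + \Lambda^\perp$ has rank $d$, hence finite index in $\Z^d$.
    So $c_S$ takes only finitely many values.

    Finally, by \ref{G2}, $G_\Lambda$ commutes with $\tau_y$ for all $y \in \Lambda^\circ$.
    It follows that $\langle G_\Lambda e_k, e_\ell \rangle = 0$ unless $k - \ell \in \Lambda$.
    Therefore $G_\Lambda[f] = \sum_S G_\Lambda[\Pi_S f]$, and $c(\Lambda) = \min_S c_S > 0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Free Propagator}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
    Take $\sV = \{0\}$ and $\eta = 1$, and let $\sA$ be the space of real elements of $Y_0^{\infty,-\infty}$.
    Lemma~\ref{lem:coefficients} holds with the same proof.
    Define $G(0,a)$ on trigonometric polynomials by $\langle G(0,a) f, g\rangle = \iint a\, \cU_0 f\, \overline{\cU_0 g}$.
    Then $\|G(0,a)\| = \|a\|_{Y^{\infty,-\infty}}$ by definition, which gives \ref{G1} without Proposition~\ref{prop:continuity}.
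    Properties \ref{G2} and \ref{G3} are checked as before.
    The rest of the argument used the spaces $\sV$ and $\sA$ only through Lemma~\ref{lem:coefficients} and \ref{G1}--\ref{G3}, so it applies unchanged.
\end{proof}

\appendix

\section{Unique Continuation for Eigenfunctions}
\label{sec:UC}

Let $W \in L^q(\T^d)$ be real, with $q \in I_d$, and let $u \in H^1(\T^d)$ be a weak solution of $\Delta u = Wu$.
We write $B_\rho$ for the ball of radius $\rho$ about a point $x_0$.

\begin{theorem}
\label{thm:UC}
    If the set $Z = \{u = 0\}$ has positive measure, then $u = 0$.
\end{theorem}

This is due to de Figueiredo and Gossez \cite{FG} for $d \ge 3$; see \cite[App.~A]{BZ} for $d \le 2$.
For completeness, we recall how their argument reduces it to the following theorem of Jerison and Kenig \cite{JK} (for $d=2$, see also \cite{ABG,Sawyer}).

\begin{theorem}
\label{thm:JK}
    Let $d \ge 2$.
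    Suppose that, at some point $x_0$, we have $\|u\|_{L^2(B_\rho)} = O(\rho^n)$ as $\rho \to 0$ for every $n$.
    Then $u = 0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:UC}]
    If $d = 1$, then $u'' \in L^1$, so $u \in C^1$.
    At an accumulation point of $Z$ we have $u = u' = 0$, and Gronwall's lemma gives $u = 0$.

    Let $d \ge 2$ and let $x_0$ be a density point of $Z$.
    For small $\rho$, take a real $\varphi \in C_c^\infty(B_{2\rho})$ with $\varphi = 1$ on $B_\rho$, $|\varphi| \le 1$ and $|\nabla \varphi| \le C/\rho$. Put $w = \varphi u$.
    Testing the equation against $\varphi^2 \bar u$ gives
    \begin{equation*}
        \|\nabla w\|^2 = \|u \nabla \varphi\|^2 - \int_{\T^d} W |w|^2 \diff x.
    \end{equation*}
    By \eqref{eq:form-bound}, it follows that $\|\nabla w\| \le C \rho^{-1} \|u\|_{L^2(B_{2\rho})}$.
    Regard $w$ as a function on $\R^d$.
    Nash's inequality $\|w\|^{1+2/d} \le C \|\nabla w\| \|w\|_{L^1}^{2/d}$ and the bound $\|w\|_{L^1} \le |B_{2\rho} \setminus Z|^{1/2} \|w\|$ give
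    \begin{equation*}
        \|u\|_{L^2(B_\rho)} \le \|w\| \le C \rho^{-1} |B_{2\rho} \setminus Z|^{1/d} \|u\|_{L^2(B_{2\rho})}.
    \end{equation*}
    The factor $\rho^{-1} |B_{2\rho} \setminus Z|^{1/d}$ tends to $0$ with $\rho$.
    So, for each $n$, we have $\|u\|_{L^2(B_\rho)} \le 2^{-n} \|u\|_{L^2(B_{2\rho})}$ for all small $\rho$.
    Iteration yields $\|u\|_{L^2(B_\rho)} = O(\rho^n)$, and Theorem~\ref{thm:JK} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} W.~O. Amrein, A.~M. Berthier and V. Georgescu, \emph{$L^p$-inequalities for the Laplacian and unique continuation}, Ann. Inst. Fourier \textbf{31} (1981), no.~3, 153--168.

\bibitem{AM} N. Anantharaman and F. Macià, \emph{Semiclassical measures for the Schrödinger equation on the torus}, J. Eur. Math. Soc. \textbf{16} (2014), 1253--1288.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

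\bibitem{Bourgain} J. Bourgain, \emph{On the control problem for Schrödinger operators on tori}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 97--105.

\bibitem{BBZ} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schrödinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. \textbf{15} (2013), 1597--1628.

\bibitem{BZ} N. Burq and H. Zhu, \emph{Observability of Schrödinger propagators on tori in rough settings}, arXiv:2509.23965 (2025).

\bibitem{BZ2} N. Burq and H. Zhu, \emph{Resolvent bounds imply observability from measurable time sets for Schrödinger equations}, arXiv:2510.24517 (2025).

\bibitem{BZw12} N. Burq and M. Zworski, \emph{Control for Schrödinger operators on tori}, Math. Res. Lett. \textbf{19} (2012), 309--324.

\bibitem{BZw19} N. Burq and M. Zworski, \emph{Rough controls for Schrödinger operators on 2-tori}, Ann. H. Lebesgue \textbf{2} (2019), 331--347.

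\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W. Kirsch and B. Simon, \emph{Schrödinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{FG} D.~G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations \textbf{17} (1992), 339--346.

\bibitem{deLeeuw} K. de Leeuw, \emph{An harmonic analysis for operators. I. Formal properties}, Illinois J. Math. \textbf{19} (1975), 593--606.

\bibitem{Garnett} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ginibre} J. Ginibre, \emph{Le problème de Cauchy pour des EDP semi-linéaires périodiques en variables d'espace (d'après Bourgain)}, Astérisque \textbf{237} (1996), 163--187.

\bibitem{Haraux} A. Haraux, \emph{Séries lacunaires et contrôle semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. \textbf{68} (1989), 457--465.

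\bibitem{Jaffard} S. Jaffard, \emph{Contrôle interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. \textbf{47} (1990), 423--429.

\bibitem{JK} D. Jerison and C.~E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schrödinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{Komornik} V. Komornik, \emph{On the exact internal controllability of a Petrowsky system}, J. Math. Pures Appl. \textbf{71} (1992), 331--342.

\bibitem{LastSimon} Y. Last and B. Simon, \emph{The essential spectrum of Schrödinger, Jacobi, and CMV operators}, J. Anal. Math. \textbf{98} (2006), 183--220.

\bibitem{LY} K. Le Balc'h and J. Yu, \emph{Quantitative observability of the Schrödinger equation in the torus from open sets}, arXiv:2605.02480 (2026).

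\bibitem{LindnerSeidel} M. Lindner and M. Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. \textbf{267} (2014), 901--917.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkhäuser, 2004.

\bibitem{Sawyer} E.~T. Sawyer, \emph{Unique continuation for Schrödinger operators in dimension three or less}, Ann. Inst. Fourier \textbf{34} (1984), no.~3, 189--200.

\bibitem{Zygmund} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
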